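\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{{\rm e}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bp}{{\bf p}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\thispagestyle{empty}

\centerline{\Large \bf Initial Conditions and Nonperturbative Positivity}
\bigskip
\centerline{\Large \bf in Ultraviolet Finite Brane Theories}
\vskip 2.5 truecm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\large \it Abstract}
\bigskip
A scalar field in a 4+1 dimensional half-space, interacting on the boundary
3-brane, is studied beyond perturbation theory. Suitable nonlocal initial
conditions in the bulk are known to make this model finite order by order.
We construct the corresponding theories in infinite volume for brane potentials
with a small bounded second derivative, including a large-field completion of
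the cubic interaction. We prove that, below an explicit energy $E_*$, their
correlation functions are described exactly by a Hilbert space with positive
metric, carrying a unitary positive-energy representation of the Poincar\'e
group. In particular, the interacting Kaluza-Klein measure is positive in this
range. For Gaussian and for compactly supported form factors we determine the
rate at which $E_*$ diverges at weak coupling, and show that it is optimal,
numerical coefficient included.

\vskip 2 truecm
\vfill \eject

\section{Introduction}

The use of form factors against ultraviolet (UV) divergences dates from the
thirties \cite{Wat}. It was made systematic by Efimov \cite{E67} and reappears
in string field theory and in infinite-derivative gravity. Mintchev
\cite{M1,M2} observed that an extra dimension allows one to encode a form factor
in the initial conditions for a bulk field. These conditions fix the
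Kaluza-Klein (KK) measure on the brane, and a choice made in \cite{M1} renders a
cubic brane interaction finite at every order. Positivity, Poincar\'e invariance
and the spectral condition are established there for the free fields. Here we
ask what remains of these properties when the interaction is treated exactly.

For nonlocal theories in general, unitarity is known order by order
\cite{AE,PS,BM}. For bounded interactions the Euclidean series converges and has
an infinite volume limit \cite{E70,PeS,Bas}; see also \cite{Fiv}. A spectral
representation of the interacting propagator is obtained in \cite{BCMN} by
inserting a complete set of states, whose existence is assumed. The standard way
to produce such states is reflection positivity \cite{OS}, but it excludes
propagators decaying faster than $1/p^2$, and only a necessary condition for it
is checked in \cite{CM}. Moreover, resummed propagators acquire infinitely many
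complex poles \cite{Sh,BLM}. For improved lattice gauge actions, L\"uscher and
Weisz \cite{LW} argued that violations of positivity are confined to high
energies, although without a rigorous proof (see \cite{Ne}). We prove a
statement of this type for the continuum brane model and locate the threshold.
We know of no earlier nonperturbative proof of it for an interacting, UV finite,
Euclidean invariant theory in four dimensions.

We work in Euclidean signature. Bulk points are $(x,y)$, with
$x=(x^0,\bx)\in\RR^4$ and $y\geq0$, and the brane is at $y=0$. For $M>0$ and
$\eta>-M$, the quadratic part of the action of \cite{M1} is
$\frac12\|v\|_\hh^2$, where
\begin{align}
\|v\|_\hh^2&=\int d^4x\int_0^\infty dy\,\big(|\partial v|^2+M^2v^2\big)
+\eta\int d^4x\,v(x,0)^2\nonumber\\
&\geq(M+\eta)\int d^4x\,v(x,0)^2 .
\label{norm}
\end{align}
The inequality follows from $v(x,0)^2=-2\int v\,\partial_yv\,dy$. Let $\hh$ be
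the Sobolev space $H^1(\RR^4\times\RR_+)$ with this norm and $G$ the associated
Green operator. The canonical bulk field $\Phi$ is Gaussian, with law $\mu_0$
and covariance $G(u,u')$, $u,u'\in\hh^*$.

A general initial condition in the sense of \cite{M1} replaces $\delta(y_1-y_2)$
in the equal-time commutator by the kernel of $\sigma(\sqrt{-\partial_y^2})$.
The KK mode of mass $\sqrt{M^2+\lambda^2}$ then has weight $\sigma(\lambda)$.
Let $\chi$ be a continuous $O(4)$-invariant probability density on $\RR^4$,
decaying faster than any exponential. We take
\begin{equation}
\sigma(\lambda)=Z\big(\sqrt{M^2+\lambda^2}\big),\qquad
Z(E)=\Big(\int d^4x\,\chi(x)\,\e^{Ex^0}\Big)^2 .
\label{sigma}
\end{equation}
The corresponding bulk field is the convolution $\chi*\Phi$ in $x$. It induces
on the brane the field $\varphi(x)=\Phi(e_x)$, where
$e_x=\chi(\cdot-x)\,\delta(y)$, with covariance
\begin{equation}
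C(x-x')=G(e_x,e_{x'}),\qquad
\widehat C(p)=\frac{\widehat\chi(p)^2}{\sqrt{p^2+M^2}+\eta}\,.
\label{prop}
\end{equation}
The numerator is $\sigma$ continued to $\lambda^2=-p^2-M^2$. This is the
propagator prescribed in \cite{M1} and, as there, it is part of the definition
of the interacting theory. The function $C$ is bounded and nonnegative, and
$\int C=1/(M+\eta)$.

Two families are of special interest. A Gaussian $\chi$ gives
$Z(E)=\e^{l^2E^2}$, which up to normalization is the finite model of \cite{M1}.
If the support of $\chi$ has finite radius $r$, then $\ln Z(E)=2rE+o(E)$. This
is the order of growth of Efimov's least singular form factors. It cannot be
lowered, since by the Phragm\'en-Lindel\"of principle an entire $\sigma$ of zero
exponential type which is bounded for imaginary $\lambda$ is constant.

The brane potential $U$ is any real $C^2$ function with $\kappa=\sup|U''|$
finite. For a compactly supported volume cutoff $0\leq h\leq1$ we set
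\begin{equation}
d\mu_h\propto\exp\Big(-\int d^4x\,h(x)\,U(\varphi(x))\Big)\,d\mu_0\,,\qquad
\delta=\frac{\kappa}{M+\eta}\,.
\label{muh}
\end{equation}
We assume $\delta<1/14$ throughout and define
\begin{equation}
E_*=\sup_{E>0}\;E\Big(1-\frac{13\,\delta}{1-\delta}\,Z(E)\Big)>0\,.
\label{Estar}
\end{equation}
The cubic potential, which is unbounded below, will be brought into this class
without changing its perturbation series.

Let $\mu$ be the infinite volume limit of $\mu_h$, and let
$\langle\cdot\rangle$, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\mu)$.
We write $T_x$ for translations and $\theta$ for the reflection
$x^0\mapsto-x^0$. An observable is called quasi-local if $F=\sum_{k\geq0}F_k$,
where $F_k$ depends only on $\Phi$ in the region $|x|\leq k$ and
$\sum_k\e^{Ek}\|F_k\|$ is finite for all $E$. The infimum of this sum over such
decompositions is denoted by $N_E(F)$. Our results are the following.

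\medskip
\noindent(a) {\it As $h\to1$ pointwise, $\mu_h$ converges with all its moments
to a measure $\mu$ invariant under the Euclidean group of the brane. All
polynomials in $\varphi(x_1),\dots,\varphi(x_n)$ are quasi-local.}

\medskip
\noindent(b) {\it There is a Hilbert space ${\cal H}$ with a continuous unitary
representation of the proper orthochronous Poincar\'e group, whose
energy-momentum $(H,{\bf P})$ has spectrum in the closed forward cone, with the
following property. For every $E<E_*$ there is a linear map
$F\mapsto\Psi^E_F\in1_{[0,E)}(H){\cal H}$ such that, for all quasi-local $F,F'$
and all $x$,
\begin{equation}
\Big|(\theta F,T_xF')-\big(\Psi_F^E,\e^{-x^0H+i\bx\cdot{\bf P}}\,
\Psi_{F'}^E\big)\Big|\leq c_E\,N_E(F)N_E(F')\,\e^{-Ex^0}.
\label{main}
\end{equation}
In particular, there are a constant $c_0$ and a positive KK measure $\varrho$ on
$[0,E_*^2)$ such that
\begin{equation}
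\langle\varphi(0)\varphi(x)\rangle=c_0+\int_{[0,E^2)}d\varrho(m^2)\,\Delta_m(x)
+O(\e^{-E|x|}),\qquad|x|\to\infty,
\label{KL}
\end{equation}
where $\widehat\Delta_m(p)=1/(p^2+m^2)$.}

\medskip
\noindent(c) {\it As $\delta\to0$,
\begin{equation}
E_*\simeq\frac1l\sqrt{\ln\frac1\delta}\quad\mbox{(Gaussian $\chi$)},\qquad
E_*\simeq\frac1{2r}\ln\frac1\delta\quad\mbox{(compact support)}.
\label{asym}
\end{equation}
These values are optimal: for $U=\kappa\varphi^2/2$, any $\alpha>0$ and small
$\delta>0$, the representation (\ref{KL}) is false at $E=(1+\alpha)E_*$.}

\medskip
A state of negative norm or of complex energy below $E$ would contribute more
than the right hand side of (\ref{main}) at large $x^0$. Statement (b) therefore
excludes such states exactly, in every channel and for any number of particles.
Statement (a) is of a familiar kind \cite{PeS,Bas}; the new results are (b) and
(c). The idea of the proof is that the interaction spoils the Markov property of
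the bulk field only slightly, in an operator norm which is insensitive to the
volume.

We begin with the construction of $\mu$. As test functions we use the linear
span ${\cal T}$ of the positive measures $u\in\hh^*$ with
$\int G(u,e_x)\,d^4x<\infty$. We treat at the same time the measures conditioned
on a slab $I=\{0\leq x^0\leq s\}$, $s\geq0$. Let $\hh_-$ and $\hh_+$ consist of
the $v\in\hh$ vanishing for $x^0\geq0$ and for $x^0\leq s$ respectively. Under
$\mu_0$ one has the decomposition into independent fields \cite{Nel}
\[
\Phi=\Phi^I+\Phi^-+\Phi^+ ,
\]
where $\Phi^\pm$ are the components along $\hh_\pm$. The covariance $G_I$ of
$\Phi^-+\Phi^+$ is the Green operator with Dirichlet conditions on $I$. Moreover
$\Phi^I(u)=\Phi(u^I)$, where $u^I$ is supported in $I$ and $Gu^I=(G-G_I)u$.
Positivity of the heat kernels and the method of images in $x^0$ give
$0\leq G_I\leq G$ as kernels, and $u^I\geq0$ for $u\geq0$. Hence
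$u^I\in{\cal T}$ whenever $u\in{\cal T}$. The unconditioned case corresponds to
$I=\emptyset$, $G_I=G$.

Let $\Xi_\tau$ be the stationary Gaussian process with covariance
$\e^{-|\tau-\tau'|}G_I$. Let $b(x)$ be an independent background with
$\sup_x\|b(x)\|_q<\infty$ for all $q<\infty$, where $\|\cdot\|_q$ is the $L^q$
norm on the underlying probability space. Consider
\begin{align}
Y_\tau(u)&=\Xi_\tau(u)+\int d^4x\,G_I(u,e_x)\,j_\tau(x),\nonumber\\
j_\tau(x)&=-h(x)\int_{-\infty}^\tau d\tau'\,\e^{\tau'-\tau}\,
U'\big(b(x)+Y_{\tau'}(e_x)\big).
\label{lang}
\end{align}
Since $\kappa\int C=\delta$, this is a contraction for $j$ in the norm
$\sup_{\tau,x}\|j_\tau(x)\|_q$. It has a unique solution for any $0\leq h\leq1$,
including $h=1$. Eq.(\ref{lang}) is the integral form of the Langevin equation
with potential $V(Y)=\int h\,U(b+Y(e_x))\,d^4x$. For compactly supported $h$ and
fixed $b$, the law of $Y_0$ is therefore the invariant measure of this gradient
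system \cite{DZ}, namely the Gaussian measure of covariance $G_I$ weighted by
$\e^{-V}$ and normalized. Thus $I=\emptyset$, $b=0$ gives a field $\Phi_h$ with
law $\mu_h$, while $b(x)=\Phi_h(e_x^I)$ gives the conditional law of
$\Phi_h-\Phi_h^I$.

For two sets of data $(h,b)$ and $(h',b')$ with the same $\Xi$, the function
$J(x)=\sup_\tau\|j_\tau(x)-j'_\tau(x)\|_q$ satisfies
\begin{equation}
J(x)\leq c\,|h(x)-h'(x)|+\kappa\|b(x)-b'(x)\|_q+\kappa\,(C*J)(x).
\label{comp}
\end{equation}
By iteration, $J\to0$ pointwise and boundedly whenever the first two terms do
so. Then $Y_0(u)$ converges in $L^q$ for every $u\in{\cal T}$. In particular
$\Phi_h$ converges to the solution with $h=1$. Its law $\mu$ is Euclidean
invariant by uniqueness, and
\begin{equation}
\|\Phi(u)\|_{L^q(\mu)}\leq c_q\Big(\|u\|_{\hh^*}+\int d^4x\,|G(u,e_x)|\Big).
\label{mom}
\end{equation}
This bound shows that the Euclidean group acts strongly continuously on
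$L^2(\mu)$. It also shows that restricting $e_x$ to a ball of radius $k$ changes
$\varphi(x)$ by less than any exponential of $-k$, in every $L^q$. By H\"older's
inequality, polynomials in $\varphi$ are quasi-local. This proves (a).

We come to the approximate Markov property. For a closed time interval, denote
by $P$ with that interval as subscript the conditional expectation in $L^2(\mu)$
onto the fields $\Phi(u)$ supported there. We claim that, for all $s\geq0$,
\begin{equation}
\big\|P_{\leq0}\,(P_{\geq0}-P_{[0,s]})\big\|\leq\varepsilon(s)
\equiv\frac{\delta\,w(s)}{1-\delta}\,,\qquad
w(s)=\int_{x^0\geq s}d^4x\,(\chi*\chi)(x).
\label{markov}
\end{equation}
The left hand side is a maximal correlation coefficient; for their use in
statistical mechanics see \cite{Pey}.

Take first a compactly supported $h$ and fix $\Phi^I$. The Hessian of $V$ is
\[
V''(v,v')=\int d^4x\,h\,U''(\varphi)\,(\chi*v)(x,0)\,(\chi*v')(x,0).
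\]
By Young's inequality and (\ref{norm}), its norm on $\hh_-\oplus\hh_+$ is at
most $\delta$. If $v\in\hh_-$ and $v'\in\hh_+$, only the part $x^0\geq s$ of
$\chi*\chi$ connects their supports, so that
$|V''(v,v')|\leq\delta\,w(s)\|v\|_\hh\|v'\|_\hh$.

Suppose for the moment that $\hh_\pm$ are finite dimensional. The Brascamp-Lieb
inequality \cite{BL} states that a density whose negative logarithm has Hessian
at least $m>0$ satisfies ${\rm Var}f\leq m^{-1}\langle|\nabla f|^2\rangle$. It
applies with $m=1-\delta$ to the joint law of $\Phi^\pm$ and to the law of
either one given the other. For a Lipschitz function $f(\Phi^+)$, let
${\cal K}f$ be its expectation given $\Phi^-$. For $v\in\hh_-$,
\[
|\partial_v{\cal K}f|=\big|{\rm Cov}(f,\partial_vV\,|\,\Phi^-)\big|
\leq\frac{\delta\,w(s)}{1-\delta}\,\|v\|_\hh\,{\rm Lip}f .
\]
So ${\cal K}$ multiplies Lipschitz constants by at most $\varepsilon(s)$, and
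the same holds for ${\cal K}^*$. For $f$ of zero mean, the $L^2$ norm of
$({\cal K}^*{\cal K})^nf$ is then $O(\varepsilon(s)^{2n})$. By the spectral
theorem and the density of Lipschitz functions, ${\cal K}$ has norm at most
$\varepsilon(s)$ on functions of zero mean. Equivalently,
\begin{equation}
|{\rm Cov}(f_-(\Phi^-),f_+(\Phi^+))|
\leq\varepsilon(s)\sqrt{{\rm Var}f_-\,{\rm Var}f_+}\,.
\label{maxcor}
\end{equation}
In general, replace $\Phi^\pm$ in $V$ by their projections on increasing finite
dimensional subspaces. Because $\delta<1$ and $C(0)\int h<\infty$, the weights
$\e^{-V}$ are bounded in some $L^q$ with $q>1$. They therefore converge in
$L^1$, and (\ref{maxcor}) persists.

To remove the cutoff, let $\Phi_h'$ be obtained from $\Phi_h$ by keeping
$\Phi_h^I$ and resampling the rest through (\ref{lang}) with an independent
$\Xi$. Let $F_-$ and $F_+$ be real bounded continuous functions of finitely many
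$\Phi(u)$, supported in $x^0\leq0$ and $x^0\geq0$ respectively. Averaging
(\ref{maxcor}) over $\Phi_h^I$ gives
\[
\big|\big\langle F_-(\Phi_h)\,[F_+(\Phi_h)-F_+(\Phi_h')]\big\rangle\big|
\leq\varepsilon(s)\,\|F_-(\Phi_h)\|_2\,\|F_+(\Phi_h)\|_2 .
\]
By (\ref{comp}), the pair $(\Phi_h,\Phi_h')$ converges to a pair $(\Phi,\Phi')$.
The field $\Phi'$ has law $\mu$, coincides with $\Phi$ in $I$, and is a function
of $\Phi^I$ and of independent noise. It is thus a conditionally independent
copy of $\Phi$ given the slab. The left hand side tends to
$|(F_-,(1-P_{[0,s]})F_+)|$, and (\ref{markov}) follows by density.

The next step is to iterate (\ref{markov}). Fix $E<E_*$. By (\ref{Estar}) we can
choose $E_1>0$ and $0<\gamma<1/13$ such that
\begin{equation}
\frac{\delta Z(E_1)}{1-\delta}\leq\gamma\,,\qquad E<(1-13\gamma)E_1\,.
\label{choice}
\end{equation}
Until the end of the proof of (b), constants depend only on $E$, $E_1$ and
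$\gamma$, unless they refer to a particular observable. We use the time step
$a=(\ln2)/E_1$ and write
\[
T=T_{(a,{\bf 0})},\qquad\Pi_k=P_{\{ka\}},\qquad Q_k=1-\Pi_k,\qquad
\varepsilon_i=\varepsilon(ia).
\]
Since $\sum_{0\leq i\leq x^0/a}2^i\leq2\,\e^{E_1x^0}$, one has
\begin{equation}
\sum_{i\geq1}2^i\varepsilon_{i-1}\leq4\gamma\,.
\label{epssum}
\end{equation}
The memory of the process is measured by the numbers
\[
A_k=\|P_{\leq0}\,Q_0Q_1\cdots Q_k\,P_{\geq ka}\|,\qquad k\geq0,
\]
which vanish for the free field. For $\xi$ in the range of $P_{\geq0}$,
martingale convergence gives
\[
Q_0\xi=\sum_{i\geq1}\big(P_{\geq0}-P_{[0,(i-1)a]}\big)P_{[0,ia]}\,\xi ,
\]
whence $\|P_{\leq0}Q_0\xi\|\leq\sum_{i\geq1}\varepsilon_{i-1}\|P_{\leq ia}\xi\|$.
Take $\xi=Q_1\cdots Q_kP_{\geq ka}F$ with $\|F\|=1$. For $i\leq k$ the
projection $P_{\leq ia}$ commutes with $Q_1,\dots,Q_{i-1}$, so
$\|P_{\leq ia}\xi\|\leq A_{k-i}$ by translation invariance. For $i>k$ we use
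$\|\xi\|\leq1$. Therefore
\[
A_k\leq\sum_{i=1}^k\varepsilon_{i-1}A_{k-i}+\sum_{i>k}\varepsilon_{i-1}\,.
\]
Multiplying by $2^k$, summing over a finite range of $k$ and using
(\ref{epssum}), we obtain
\begin{equation}
\sum_{k\geq0}2^kA_k\leq\frac{4\gamma}{1-4\gamma}<6\gamma\,.
\label{Asum}
\end{equation}

We can now derive positivity. Let $F=P_{\geq0}F$ and
$s_n=(\theta F,T^nF)$. Following the projection method of Zwanzig and Mori
\cite{ZM}, introduce
\begin{align*}
K_k&=\Pi_0Q_1\cdots Q_{k-1}T^k\Pi_0 &&(k\geq1),\\
v_k&=\Pi_0Q_1\cdots Q_kT^kF &&(k\geq0),\\
d_k&=(\theta F,Q_0\cdots Q_kT^kF) &&(k\geq0).
\end{align*}
Apart from $K_1=\Pi_0T\Pi_0$ and $v_0=\Pi_0F$, which have norms at most $1$ and
$\|F\|$, these obey
\[
\|K_k\|\leq A_{k-2},\qquad\|v_k\|\leq A_{k-1}\|F\|,\qquad
|d_k|\leq A_k\|F\|^2 .
\]
By (\ref{Asum}), the generating functions $K(z)=\sum K_kz^k$, $v(z)$ and $d(z)$
are analytic in $|z|<2$. The reflection satisfies $\theta T=T^{-1}\theta$ and
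$\theta Q_k=Q_{-k}\theta$, and it acts trivially on the time-zero fields,
$\theta\Pi_0=\Pi_0$. It follows that $K_k^*=\theta K_k\theta=K_k$, that $d_k$ is
real, and that
\[
\Pi_kQ_{k-1}\cdots Q_0\,\theta F=T^kv_k\,.
\]
Insert $(\Pi_0+Q_0)\cdots(\Pi_n+Q_n)=1$ in front of $T^nF$ in $s_n$ and expand.
The term without any $\Pi$ is $d_n$. In the other terms, the factors before the
first and after the last $\Pi$ produce two vectors $v$, and each stretch between
consecutive $\Pi$'s produces one $K$. For small $z$ this gives
\begin{equation}
z\sum_{n\geq0}s_nz^n=z\,d(z)+\big(v(\bar z),B(z)^{-1}v(z)\big),\qquad
B(z)=\frac{1-K(z)}{z}\,,
\label{renew}
\end{equation}
where $B(z)$ acts on the range of $\Pi_0$.

Put $R=2^{1-13\gamma}$. From (\ref{Asum}),
\[
\sum_{k\geq2}(k-1)\|K_k\|R^k\leq24\gamma\,\sup_{n>0}\,n\,2^{-13\gamma n}
\leq\frac{24}{13\,\e\ln2}<0.98\,.
\]
The term $K_1$ drops out of the imaginary part of $B$, and
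$|\im z^{k-1}|\leq(k-1)|z|^{k-2}|\im z|$. In the half-disc $|z|<R$, $\im z>0$ we
therefore have the operator inequality
\begin{equation}
\im B(z)\leq-0.02\,\frac{\im z}{|z|^2}\leq-\frac{\im z}{200}\,.
\label{ImB}
\end{equation}
Hence $B(z)$ is invertible there, and (\ref{renew}) continues analytically to
the half-disc. With $\xi=B(z)^{-1}v(z)$, eq.(\ref{ImB}) gives
$\im(v(z),\xi)\geq\|\xi\|^2\,\im z/200$. Furthermore
$\|v(\bar z)-v(z)\|\leq c\|F\|\,\im z$ and $|\im(z\,d(z))|\leq c\|F\|^2\,\im z$.
The imaginary part of (\ref{renew}) is thus at least
\[
\Big(\frac{\|\xi\|^2}{200}-c\|F\|\|\xi\|-c\|F\|^2\Big)\im z
\geq-c_1\|F\|^2\,\im z\,.
\]
This argument is in the spirit of the stability of spectrum of positive type in
indefinite metric spaces \cite{LMM}.

The function $\Gamma(z)=z\sum s_nz^n+c_1\|F\|^2z$ has nonnegative imaginary part
in the half-disc. Near $z=0$ it is analytic and real on the real axis, with
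$\Gamma(0)=0$. The map $\zeta=z^{-1}+R^{-2}z$ takes the half-disc onto the lower
half-plane, and the Nevanlinna representation gives
\[
\Gamma(z)=\int_\RR\frac{d\rho(\zeta')}{\zeta-\zeta'}
=\int_\RR\frac{z\,d\rho(\zeta')}{(1-tz)(1-t'z)}\,.
\]
Here $\rho$ is a positive compactly supported measure of mass
$\Gamma'(0)\leq c\|F\|^2$, and $t,t'$ are defined by $t+t'=\zeta'$,
$tt'=R^{-2}$, $|t|\geq|t'|$. For $n\geq1$ it follows that
$s_n=\int d\rho\,\sum_{i=0}^nt^{n-i}t'^{\,i}$. By (\ref{choice}),
$\e^{-aE}>R^{-1}\geq|t'|$. If $|t|\leq\e^{-aE}$, the sum is $O(\e^{-naE})$.
Otherwise $t$ is real and the sum equals $t^n/(1-t'/t)+O(\e^{-naE})$, with
$1-t'/t$ positive and bounded away from zero. We conclude that
\begin{equation}
s_n=\int_{|t|>\e^{-aE}}t^n\,d\nu_F(t)+O\big(\e^{-naE}\|F\|^2\big),
\label{disc}
\end{equation}
where $\nu_F$ is a positive measure on the real axis of mass at most $c\|F\|^2$.

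Eq.(\ref{disc}) determines $\nu_F$ uniquely, even among complex measures, as the
jump of $\sum s_nz^n$ across the real axis in $|z|<\e^{aE}$. Hence $\nu_F$ is a
quadratic form in $F$, which we polarize to $\nu_{F,F'}$. Translating $F$ by the
time $a/2$ replaces $s_n$ by $s_{n+1}$, so $t\,d\nu_F\geq0$ and $\nu_F$ lives on
$t>0$. Let $(F,F')_E$ be the total mass of $\nu_{F,F'}$. This form is positive
semidefinite and bounded by $c\|F\|\|F'\|$. By uniqueness, spatial translations
preserve it and the time translations $T_s\equiv T_{(s,{\bf0})}$, $s\geq0$, are
symmetric. As in \cite{OS}, the iterated Schwarz inequality
\[
\|T_sF\|_E\leq\|F\|_E^{1-2^{-n}}\,\|T_{2^ns}F\|_E^{2^{-n}}
\]
shows that they are contractions. On the Hilbert space defined by this form,
$T_x$ thus acts as $\e^{-x^0H+i\bx\cdot{\bf P}}$, with commuting self-adjoint
$H\geq0$ and ${\bf P}$. Again by uniqueness $(F,T^nF)_E=\int t^nd\nu_F$, so the
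spectral measure of $H$ is carried by $[0,E)$.

Write $x^0=na+s$ with $0\leq s<a$, and apply the polarized form of (\ref{disc})
to $F$ and $T_{(s,\bx)}F'$. The result is
\begin{equation}
S_{F,F'}(x)\equiv(\theta F,T_xF')
=\int_{0\leq\omega<E}\e^{-\omega x^0+i\bp\cdot\bx}\,dW_{F,F'}(\omega,\bp)
+O(\e^{-Ex^0}),
\label{W}
\end{equation}
where $W_{F,F'}$ is the joint spectral measure of $(H,{\bf P})$, so that
$W_{F,F}\geq0$. The total variation of $W_{F,F'}$ and the constant in the error
are at most $c\|F\|\|F'\|$. For $x^0<0$ the estimate holds trivially.

If $F=\sum F_k$ is quasi-local, each $T_kF_k$ is supported at positive times.
Summing (\ref{W}), we obtain the same formula for quasi-local $F,F'$, with
\[
W_{F,F'}=\sum_{k,k'}\e^{(k+k')\omega}\,W_{T_kF_k,\,T_{k'}F'_{k'}}
\]
and with bounds $c\,N_E(F)N_E(F')$. Positivity is preserved, because $W_{F,F}$
is the spectral measure of the vector $\sum_k\e^{kH}T_kF_k$.

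It remains to establish Lorentz covariance. Integrate (\ref{W}) against
$\vartheta(x^0)\e^{zx^0}f(\bx)$, where $f$ is a Schwartz function and
$\vartheta$ is smooth, vanishes for $x^0\leq0$ and equals $1$ for $x^0\geq1$.
The result differs from $\int\widehat f(-\bp)\,dW/(\omega-z)$ by a function
analytic in ${\rm Re}\,z<E$. So $W$ is determined by $S$ as a jump, and the
measures obtained for different $E$ combine into one measure on the open region
$\omega<E_*$, vanishing for $\omega<0$. The error term remains analytic if a
differential operator with polynomial coefficients is first applied to $S$,
since this operator can be moved onto the test function.

Let ${\cal D}$ consist of the quasi-local observables whose orbit under $SO(4)$
spans a finite dimensional space. Let $O_\alpha=\e^{\alpha L}$ be the rotations
of the $(x^0,x^1)$ plane. From $\theta O_\alpha=O_{-\alpha}\theta$ and the
invariance of $\mu$ we get $S_{O_\alpha F,F'}(x)=S_{F,O_\alpha F'}(O_\alpha x)$.
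For $F,F'\in{\cal D}$ we may differentiate at $\alpha=0$:
\[
S_{LF,F'}-S_{F,LF'}=(x^0\partial_1-x^1\partial_0)\,S_{F,F'}\,.
\]
On the exponential in (\ref{W}), the operator on the right acts as $-iX$, where
$X=p_1\partial_\omega+\omega\,\partial_{p_1}$ generates boosts. Taking the jump,
we find
\begin{equation}
W_{LF,F'}-W_{F,LF'}=iX\,W_{F,F'}
\label{boost}
\end{equation}
as distributions in $\omega<E_*$.

The action of $SO(4)$ on ${\cal D}$ extends holomorphically to
$SO(4,{\mathbb C})$. This group contains the Lorentz group, acting on the
vectors $(i\omega,\bp)$. Call the resulting Lorentz representation $D$; the
boost $\e^{\beta X}$ is represented by $\e^{-i\beta L}$. On a finite dimensional
invariant subspace, (\ref{boost}) is a linear system of ordinary differential
equations along the boost orbits. Its solution is
\begin{equation}
W_{D(\Lambda)F,\,D(\Lambda)F'}(\Lambda{\cal U})=W_{F,F'}({\cal U}),
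\label{cov}
\end{equation}
valid as long as the Borel set ${\cal U}$ stays in $\omega<E_*$ during the
boost. For spatial rotations (\ref{cov}) holds by uniqueness, so boosts in all
directions are covered.

A spacelike momentum can be boosted to negative energy along a path on which the
energy decreases. Hence $W$ is supported in the closed forward cone. In this
cone the energy is a convex function of the rapidity, and every Lorentz
transformation is a boost followed by a rotation. Thus (\ref{cov}) holds
whenever ${\cal U}$ and $\Lambda{\cal U}$ both lie in $\omega<E_*$.
Consequently $W$ has a unique covariant, positive extension to the set
${\cal O}$ of all forward momenta of mass less than $E_*$.

We define ${\cal H}$ as the Hilbert space obtained from
$C_c({\cal O})\otimes{\cal D}$ with the scalar product
\[
(f\otimes F,f'\otimes F')=\int\bar f\,f'\,dW_{F,F'}\,.
\]
Translations act by multiplication, and $\Lambda$ maps $f\otimes F$ to
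$(f\circ\Lambda^{-1})\otimes D(\Lambda)F$. By (\ref{cov}) this is a continuous
unitary representation, with spectrum in the forward cone. For $F\in{\cal D}$
we set $\Psi_F^E=1_{\{\omega<E\}}\otimes F$, which turns (\ref{W}) into
(\ref{main}). A general quasi-local $F$ is approximated in $N_E$ by elements of
${\cal D}$: by the Peter-Weyl theorem, it suffices to average over $SO(4)$ with
an approximate identity made of matrix coefficients. So (\ref{main}) extends by
continuity.

The observable $\varphi(0)$ is a scalar, so its measure $W$ is Lorentz
invariant. It is therefore the sum of an atom $c_0$ at the origin and of a
positive superposition $\int d\varrho(m^2)$ of the invariant measures on the
mass shells (\cite{RS}, Theorem IX.33). Now set $\bx={\bf0}$ in (\ref{W}). The
part $\omega\geq E$ of $\Delta_m$ is $O(\e^{-E|x|})$ uniformly in $m<E$, and
(\ref{KL}) follows by rotation invariance. This completes the proof of (b).

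Let us turn to (c). For $0<\alpha<1$, choose $E$ in (\ref{Estar}) with
$Z(E)=\delta^{\alpha-1}$. The bracket then tends to $1$ as $\delta\to0$. On the
other hand, the bracket is negative when $Z(E)\geq\delta^{-1}$. Since $\alpha$
is arbitrary, this proves (\ref{asym}).

For the optimality we locate one of the complex poles whose occurrence was
pointed out in \cite{Sh,BLM}. Gaussian integration by parts in (\ref{muh}),
followed by $h\to1$, gives
\begin{align}
\Big\langle\varphi(x)\prod_i\varphi(x_i)\Big\rangle
&=\sum_iC(x-x_i)\Big\langle\prod_{k\neq i}\varphi(x_k)\Big\rangle\nonumber\\
&\quad-\int d^4x'\,C(x-x')\Big\langle U'(\varphi(x'))\prod_i\varphi(x_i)\Big\rangle .
\label{SD}
\end{align}
For $U=\kappa\varphi^2/2$ the exact propagator is therefore
$\widehat C/(1+\kappa\widehat C)$. If (\ref{KL}) holds at energy $E$, its value
at $p=(iz,{\bf0})$ is analytic for $|{\rm Re}\,z|<E$, $\im z>0$. There
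\[
\widehat C=\frac{Z(z)}{\sqrt{M^2-z^2}+\eta}\,,
\]
and the square root behaves as $-iz$ for large $z$. Let $E_\kappa$ be the
largest root of $\kappa Z(E)=E$, and put $\ell=Z'(E_\kappa)/Z(E_\kappa)$. As
$\kappa\to0$, $E_\kappa$ has the asymptotic behavior (\ref{asym}), and
\[
Z(E_\kappa+\zeta/\ell)/Z(E_\kappa)\to\e^\zeta
\]
locally uniformly in $\zeta$. For Gaussian $\chi$ this is explicit. For compact
support it holds because the normalized density $\chi\,\e^{Ex^0}$ concentrates
at $x^0=r$, so that $\ell\to2r$. Hence $\kappa\widehat C\to i\e^\zeta$ for
$\im\zeta>0$. By Hurwitz's theorem the propagator has a pole at
\begin{equation}
z=E_\kappa+\frac{i\pi/2+o(1)}{\ell}\,.
\end{equation}
This contradicts (\ref{KL}) at $E=(1+\alpha)E_*$ and proves (c).

We can now return to the cubic interaction $-g\varphi^3/3!$ of \cite{M1}. It has
no ground state, so any nonperturbative version must modify it at large fields.
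We use a field cutoff, a device employed for other purposes in \cite{Meu}. Let
$f$ be smooth, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. In a fixed
unit of mass, set
\begin{equation}
U(\varphi)=-\frac g{3!}\,\varphi^3f(\varphi/\varphi_c),\qquad
\varphi_c=\ln(1/|g|).
\label{cubic}
\end{equation}
Then $\delta$ is of order $|g|\ln(1/|g|)$. For small $g$, statements (a) and (b)
apply, and (\ref{asym}) holds with $\delta$ replaced by $|g|$.

The cutoff is invisible in perturbation theory. Indeed, by (\ref{lang}),
$\varphi(x)$ differs from a Gaussian variable of variance $C(0)$ by at most
$\sup|U'|/(M+\eta)=O(|g|\varphi_c^2)$. The probability of
$|\varphi(x)|>\varphi_c$ is thus $O(\e^{-c\varphi_c^2})$, which is smaller than
any power of $g$. Up to errors of this kind, $U'$ can be replaced by
$-g\varphi^2/2$ in (\ref{SD}). We then have the recursion which generates the
cubic Feynman graphs: its first term has two fields less, and its second term
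carries a factor $g$. All moments are bounded and $C$ is integrable. Induction
on the order in $g$, and then on the number of fields, shows that every
correlation function has the finite Feynman series of \cite{M1} as its
asymptotic expansion, uniformly in the points. In particular, the connected
three-point function is
\[
g\int d^4x\,C(x_1-x)\,C(x_2-x)\,C(x_3-x)+O(g^2),
\]
so the theory is not Gaussian.

The space ${\cal H}$ is not trivial either. At fixed $E$, the parameters in
(\ref{choice}) can be kept fixed as $g\to0$, and $N_E(\varphi(0))$ stays
bounded. The measures $W$ of $\varphi(0)$ then have bounded mass on the compact
set $|\bp|\leq\omega\leq E$. Any weak limit satisfies (\ref{W}) for the free
two-point function, and by uniqueness it is the free measure on $\omega<E$. So
the interacting KK measure tends to the one fixed by the initial conditions,
which is read off from the jump of (\ref{prop}). This includes the range
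$-M<\eta<0$, where the free measure has a bound state contribution at
$m^2=M^2-\eta^2$.

Some limitations should be stated. The bound on $U''$ is used essentially in
(\ref{markov}), so a quartic potential is covered only with a large-field
modification. The optimality in (c) concerns the class of potentials with a
given $\delta$; a particular potential, such as (\ref{cubic}), may have a higher
threshold. Finally, we have constructed states and their relativistic dynamics,
but not Minkowski field operators or a scattering matrix.

To sum up, the finite brane theories generated by the initial conditions
(\ref{sigma}) are more than formal series. They exist in infinite volume, and
their positivity, Poincar\'e covariance and spectral condition survive the
interaction exactly below $E_*$. The KK weight itself sets this scale, which is
reached when $\delta\,\sigma$ becomes of order one. At weak coupling it lies
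arbitrarily far above the nonlocality scale $1/l$ or $1/r$, and complex poles
can appear at asymptotically the same energy. It would be interesting to develop
scattering theory in ${\cal H}$, and to see whether a similar control of the
Markov property can be achieved for gauge fields.

\end{document}
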